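# The Chari–Kleber modules by Frobenius reciprocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chari and Kleber attached to a partition $\lambda$ a module $W^{\rm aff}(\lambda)$ over the loop algebra of an orthogonal or symplectic Lie algebra $\mathfrak g$. They proved that its $\mathfrak g$-multiplicities are eventually independent of the rank, and conjectured a Littlewood–Richardson formula for them. The formula follows from later work of Chari–Greenstein and Sam. We give a short direct proof of the formula, and hence of stability in every rank in which the module is defined. We show that $W^{\rm aff}(\lambda)$ is the largest finite-dimensional quotient of a direct sum of parabolic Verma modules. Frobenius reciprocity then gives the multiplicities.

## 1. Introduction

### 1.1. The modules

We work over $\mathbb C$. Let $\mathfrak g$ be $\mathfrak{so}_s$ ($s\ge5$) or $\mathfrak{sp}_s$ ($s\ge4$ even). Let $n$ be its rank, $\mathfrak h$ a Cartan subalgebra, $\mathfrak g^\beta$ the root spaces, and $e_i,f_i,h_i$ Chevalley generators. We write weights in the standard coordinates, $\lambda=\sum\lambda_i\varepsilon_i$. The simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<n$, and
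$$\alpha_n=\varepsilon_n\ \ (B_n),\qquad \alpha_n=2\varepsilon_n\ \ (C_n),\qquad \alpha_n=\varepsilon_{n-1}+\varepsilon_n\ \ (D_n).$$

Giving every $\varepsilon_i$ degree one defines a grading $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$. Put
$$\mathfrak k=\mathfrak g_0\cong\mathfrak{gl}_n,\qquad \mathfrak u=\mathfrak g_{>0},\qquad \mathfrak p=\mathfrak k\oplus\mathfrak u .$$
As a $\mathfrak k$-module, $\mathfrak g_2\cong\mathfrak g_{-2}^*$ is $\Lambda^2\mathbb C^n$ in the orthogonal case and $S^2\mathbb C^n$ in the symplectic case. The space $\mathfrak g_1$ is nonzero only in type $B$, where its roots are the $\varepsilon_i$. Let $V(\mu)$ and $F(\mu)$ be the simple finite-dimensional modules of highest weight $\mu$ over $\mathfrak g$ and $\mathfrak k$, respectively.

Let $A=\mathbb C[t,t^{-1}]$, $z=t-1$ and $\mathcal L=\mathfrak g\otimes A$. We identify $\mathfrak g$ with $\mathfrak g\otimes1$.

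Let $\lambda$ be a dominant integral weight with $\lambda(h_n)=0$, and also $\lambda(h_{n-1})=0$ in type $D$. Equivalently, $\lambda$ is a partition with at most $n-1$ parts, or at most $n-2$ parts in type $D$. Let $v\in F(\lambda)$ be a highest weight vector. Let $\mathfrak p\otimes A$ act on $F(\lambda)$ through evaluation at $t=1$ followed by $\mathfrak p\to\mathfrak k$. Chari and Kleber [CK, §2.2] define
$$W^{\rm aff}(\lambda)=\Big(U(\mathcal L)\otimes_{U(\mathfrak p\otimes A)}F(\lambda)\Big)\Big/\,U(\mathcal L)(f_n\otimes v).\tag{1}$$

### 1.2. The results

Let $Y$ be the set of partitions with all columns even if $\mathfrak g$ is orthogonal, and with all rows even if $\mathfrak g$ is symplectic. Let $c^\lambda_{\mu\nu}$ be the Littlewood–Richardson coefficients.

**Theorem 1.** *As a $\mathfrak g$-module,*
$$W^{\rm aff}(\lambda)\cong\bigoplus_{\mu\subseteq\lambda}V(\mu)^{\oplus m_{\lambda\mu}},\qquad m_{\lambda\mu}=\sum_{\nu\in Y}c^\lambda_{\mu\nu},$$
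*where $\mu$ runs over the partitions contained in $\lambda$. In particular, $W^{\rm aff}(\lambda)$ is finite-dimensional.*

This is the central statement of [CK], where it is Conjecture 1. The main theorem proved there is the stability theorem [CK, Theorem 2.7]: the multiplicities for $\mathfrak{so}_s$ are independent of $s$ once $s$ is sufficiently large. Part (a) below is that theorem with no largeness assumption. Parts (b) and (c) give the other two structural results, [CK, Propositions 2.6 and 2.2].

**Corollary 2.** *Let $\lambda$ have $\ell$ nonzero parts.*

*(a) The multiplicities of $W^{\rm aff}(\lambda)$ are the same for all $\mathfrak{so}_s$ for which the module is defined, that is, for all $s\ge2\ell+3$ of either parity. They are likewise the same for all $\mathfrak{sp}_s$ with $s\ge 2\ell+2$.*

*(b) If $V(\mu)$ occurs, then $\lambda-\mu$ is a sum of roots $\varepsilon_i+\varepsilon_j$ with $i,j\le\ell$.*

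*(c) If $V(\mu)$ occurs and $\mu\ne\lambda$, then $\lambda-\mu$ is not supported on a Dynkin subdiagram of type $A$.*

### 1.3. Earlier proofs, and what is new

Chari [C] proved Theorem 1 for rectangular $\lambda$. Chari and Kleber proved stability by extracting highest weight vectors from an ordered spanning set and following them through the embeddings $\mathfrak{so}_s\subset\mathfrak{so}_{s+1}$. This shows that the multiplicities weakly decrease with $s$, without saying when they become constant. Their argument takes finite-dimensionality from the theory of Weyl modules [CP]. Moura [Mo] computed further cases of the decomposition.

The simplest earlier proof of the full formula that I know of has three stages.

1. Chari and Greenstein find generators and relations for projective objects in certain truncated categories of graded $\mathfrak g\otimes\mathbb C[z]/(z^2)$-modules [CG, Theorem 1]. A root calculation identifies $W^{\rm aff}(\lambda)$ with one of these objects.
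2. They prove an alternating recursion for the characters of these projectives [CG, Theorem 2].
3. Sam [S] solves the recursion using the universal characters and involutions of Koike and Terada [KT].

One can bypass the recursion with [CG, Proposition 1.9], which reduces the problem to multiplicities in $S^d(\mathfrak g)\otimes V(\lambda)$, and then argue as in [S, §2]. That route still uses the truncated categories, the presentation theorem, and orthogonal and symplectic branching and tensor product rules.

**What is new here is the proof.** It uses none of this machinery and never compares two ranks. It constructs one induced module and computes its maps to $V(\mu)$, obtaining the upper and lower bounds on the multiplicities together.

The inputs are the Poincaré–Birkhoff–Witt theorem (PBW), textbook highest weight theory [H], and, in the last step only, Littlewood's identity for $\mathfrak{gl}_n$ [Ma, I.5, Example 5]:
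$$S(\mathfrak g_2)\cong\bigoplus_{\nu\in Y,\ \ell(\nu)\le n}F(\nu).\tag{2}$$
No result of [CK], [CG] or [S] is assumed.

Some ingredients are borrowed. The root calculation in Step 2 is essentially that of [CK, Proposition 2.3], and we give it in full. The importance of the roots of $\mathfrak g_2$ is already visible in [CK] and [CG]. The argument that $K$ is a submodule in Step 4 is the standard one behind the Zuckerman and Bernstein functors, and maximal integrable quotients are familiar from Weyl modules [CP]. Parabolic induction for truncated current algebras is studied for other purposes in [CHZ].

## 2. Proof of Theorem 1

Write $W=W^{\rm aff}(\lambda)$, and let $w\in W$ be the image of $1\otimes v$. It generates $W$.

### Step 1. $W$ is a direct sum of modules $V(\mu)$.

The vector $w$ has weight $\lambda$ and is killed by all $e_i$. It is also killed by all $f_i^{\lambda(h_i)+1}$: for $i<n$ this holds in $F(\lambda)$, and for $i=n$ it is imposed in (1). So $U(\mathfrak g)w$ is finite-dimensional [H, Theorem 21.4].

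If $M\subseteq W$ is a finite-dimensional $\mathfrak g$-submodule and $a\in A$, then so is $(\mathfrak g\otimes a)M$, since it is a quotient of $\mathfrak g\otimes M$. The sum of all such $M$ is therefore $\mathcal L$-stable. It contains $w$, so it equals $W$. The claim follows from Weyl's theorem on complete reducibility.

### Step 2. A subspace that kills $w$.

Put
$$\mathcal N=\mathfrak u\ \oplus\ (\mathfrak g_{\ge-1}\otimes z)\ \oplus\ (\mathfrak g\otimes z^2A).$$
We claim that $\mathcal Nw=0$.

Let $R_k$ be the set of positive roots $\beta$ with $(\mathfrak g^{-\beta}\otimes z^kA)w=0$. By (1), both $\mathfrak u$ and $\mathfrak p\otimes zA$ kill $w$. So it suffices to show that the roots of $\mathfrak g_1$ lie in $R_1$ and those of $\mathfrak g_2$ lie in $R_2$.

We have $R_0\subseteq R_1\subseteq R_2$. Since the annihilator of $w$ is a Lie subalgebra, every root in $R_k+R_l$ lies in $R_{k+l}$. By (1), $\varepsilon_i-\varepsilon_j\in R_1$ for $i<j$. Also $\alpha_n\in R_0$, because $h_n\otimes a$ and $f_n$ kill $w$ and their bracket is $-2f_n\otimes a$. The other roots are obtained by addition.

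- In type $B$, $\varepsilon_i=\alpha_n+(\varepsilon_i-\varepsilon_n)\in R_1$ for $i<n$. Hence $\varepsilon_i+\varepsilon_j\in R_2$ for $i<j\le n$.
- In types $C$ and $D$, write $\alpha_n=\varepsilon_m+\varepsilon_n$, with $m=n$ or $m=n-1$ respectively. Then $\varepsilon_i+\varepsilon_n=\alpha_n+(\varepsilon_i-\varepsilon_m)\in R_1$ for $i<m$. Each remaining root of $\mathfrak g_2$ has the form $(\varepsilon_i+\varepsilon_n)+(\varepsilon_j-\varepsilon_n)$ with $i,j<n$, so it lies in $R_2$.

### Step 3. An induced module.

Consider the subalgebra $\mathcal P=\mathfrak p\oplus(\mathfrak g\otimes zA)$ of $\mathcal L$. Then $\mathcal N$ is an ideal of $\mathcal P$. Indeed, its three summands are $\mathfrak p$-stable, and $[\mathfrak g\otimes zA,\mathcal N]\subseteq\mathcal N$ because $[\mathfrak g,\mathfrak u]\subseteq\mathfrak g_{\ge-1}$. The quotient is
$$\mathcal P/\mathcal N=\mathfrak k\ltimes(\mathfrak g_{-2}\otimes z),$$
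with abelian second factor. Define
$$X=U(\mathcal P/\mathcal N)\otimes_{U(\mathfrak k)}F(\lambda),\qquad I=U(\mathcal L)\otimes_{U(\mathcal P)}X .$$
We regard $F(\lambda)\subseteq X\subseteq I$, so that $v$ generates $I$.

By PBW, $X\cong S(\mathfrak g_{-2})\otimes F(\lambda)$ as a $\mathfrak k$-module. The key point is that **$\mathfrak u$ acts on $X$ by zero**, since $\mathfrak u\subseteq\mathcal N$.

We have $\mathcal L=\mathfrak g_{<0}\oplus\mathcal P$ and $\mathfrak g=\mathfrak g_{<0}\oplus\mathfrak p$. So the natural $\mathfrak g$-map $U(\mathfrak g)\otimes_{U(\mathfrak p)}X\to I$ is bijective: by PBW, both sides are $U(\mathfrak g_{<0})\otimes X$. Thus $I$ is a direct sum of parabolic Verma modules over $\mathfrak g$.

For any dominant integral $\mu$, the space of invariants $V(\mu)^{\mathfrak u}$ is $F(\mu)$, because its $\mathfrak k$-highest weight vectors are exactly the $\mathfrak g$-highest weight vectors of $V(\mu)$. Frobenius reciprocity now gives
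$$\operatorname{Hom}_{\mathfrak g}(I,V(\mu))=\operatorname{Hom}_{\mathfrak p}(X,V(\mu))=\operatorname{Hom}_{\mathfrak k}\big(S(\mathfrak g_{-2})\otimes F(\lambda),\,F(\mu)\big).\tag{3}$$

### Step 4. $W$ and $I$ have the same maps to $V(\mu)$.

Let $K\subseteq I$ be the intersection of the kernels of all $\mathfrak g$-maps from $I$ to finite-dimensional $\mathfrak g$-modules. We show that $W\cong I/K$.

*$K$ is an $\mathcal L$-submodule.* Let $\varphi:I\to V$ be such a map and let $a\in A$. Define
$$\psi:I\to\operatorname{Hom}_{\mathbb C}(\mathfrak g,V),\qquad \psi(\xi)(x)=\varphi\big((x\otimes a)\xi\big).$$
This is a $\mathfrak g$-map, since for $x,y\in\mathfrak g$,
$$\psi(y\xi)(x)=y\,\psi(\xi)(x)-\psi(\xi)([y,x]).$$
Its target is finite-dimensional, so $\psi(K)=0$. Thus every $\varphi$ kills $(\mathfrak g\otimes a)K$, which means that $(\mathfrak g\otimes a)K\subseteq K$.

*There is an $\mathcal L$-map $W\to I/K$ with $w\mapsto v+K$.* We have $\mathfrak p\otimes A=\mathfrak k\oplus\mathfrak u\oplus(\mathfrak p\otimes zA)$, and the last two summands lie in $\mathcal N$. So $\mathfrak p\otimes A$ acts on $F(\lambda)\subseteq I$ exactly as in (1). It remains to check that $f_nv\in K$. This holds because $e_nv=h_nv=0$, and in a finite-dimensional $\mathfrak{sl}_2$-module a vector killed by $e$ and $h$ is killed by $f$.

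*There is an $\mathcal L$-map $I/K\to W$ with $v+K\mapsto w$.* Since $\mathcal N$ kills $w$ and is an ideal of $\mathcal P$, it kills $U(\mathcal P)w$. Hence the natural $\mathfrak k$-map $F(\lambda)\to U(\mathcal P)w$ extends to a $\mathcal P$-map $X\to W$, and then to an $\mathcal L$-map $I\to W$. This map kills $K$, because by Step 1 the $\mathfrak g$-maps from $W$ to finite-dimensional modules separate points.

These two maps exchange the generators, so they are mutually inverse. By the definition of $K$,
$$\operatorname{Hom}_{\mathfrak g}(W,V(\mu))=\operatorname{Hom}_{\mathfrak g}(I,V(\mu)).\tag{4}$$

### Step 5. Reading off the multiplicities.

The identity matrix of $\mathfrak k=\mathfrak{gl}_n$ acts on $S^d(\mathfrak g_{-2})$ by $-2d$. So at most one degree $d$ contributes to (3), and that space is finite-dimensional. Combining Step 1 with (3), (4) and $\mathfrak g_{-2}^*\cong\mathfrak g_2$, we obtain
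$$[\,W:V(\mu)\,]=[\,S(\mathfrak g_2)\otimes F(\mu):F(\lambda)\,]\tag{5}$$
for every dominant integral weight $\mu$ of $\mathfrak g$.

Suppose that this number is nonzero. For a finite-dimensional weight module $M$ over $\mathfrak k$, every highest weight of $M\otimes F(\mu)$ is $\mu$ plus a weight of $M$. Hence
$$\lambda-\mu\ \text{ is a sum of roots of the form }\varepsilon_i+\varepsilon_j.\tag{6}$$
In particular, the $\mu_i$ are integers and $\mu_i\le\lambda_i$. In types $B$ and $C$, dominance now says that $\mu$ is a partition. The same is true in type $D$, where dominance gives $|\mu_n|\le\mu_{n-1}\le\lambda_{n-1}=0$. So only partitions $\mu\subseteq\lambda$ occur.

For such $\mu$, substitute (2) into (5) and use $[F(\nu)\otimes F(\mu):F(\lambda)]=c^\lambda_{\mu\nu}$. The condition $\ell(\nu)\le n$ can be dropped, since $c^\lambda_{\mu\nu}\neq0$ forces $\nu\subseteq\lambda$. This gives $[W:V(\mu)]=\sum_{\nu\in Y}c^\lambda_{\mu\nu}$. ∎

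### Proof of Corollary 2

(a) The formula in Theorem 1 does not involve $s$.

(b) This follows from (6), since the coordinates of $\lambda-\mu$ beyond the $\ell$-th vanish.

(c) In types $B$ and $C$, each root in (b) involves both $\alpha_{n-1}$ and $\alpha_n$, which are joined by a double bond. In type $D$, each involves $\alpha_{n-3},\dots,\alpha_n$, which form a diagram of type $D_4$. ∎

## 3. A complement: arbitrary highest weights

This section is not needed for the results above. It records that the argument applies to any parabolic grading and any highest weight.

Let $\mathfrak g=\bigoplus_{|j|\le r}\mathfrak g_j$, with $r\ge1$, be any simple Lie algebra, graded by assigning nonnegative integer degrees to the simple roots. Define $\mathfrak k$, $\mathfrak u$, $\mathfrak p$ and $F(\mu)$ from this grading as before. For a dominant integral weight $\lambda$, let $M(\lambda)$ be the $\mathfrak g\otimes\mathbb C[z]$-module generated by a vector $w$ of weight $\lambda$, subject to
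$$e_iw=f_i^{\lambda(h_i)+1}w=0,\qquad(\mathfrak g_{>-r}\otimes z)w=0,\qquad(\mathfrak g\otimes z^2\mathbb C[z])w=0 .$$

**Proposition 3.** *$M(\lambda)$ is a direct sum of modules $V(\mu)$, and*
$$[M(\lambda):V(\mu)]=[S(\mathfrak g_r)\otimes F(\mu):F(\lambda)].$$

*Proof.* Repeat the proof of (5) with $A=\mathbb C[z]$, replacing $\mathfrak g_{\pm2}$ by $\mathfrak g_{\pm r}$ and $\mathfrak g_{\ge-1}$ by $\mathfrak g_{>-r}$. Step 2 now holds by definition. Step 3 is unchanged, since $[\mathfrak g,\mathfrak u]\subseteq\mathfrak g_{>-r}$.

In Step 4, $f_i^{\lambda(h_i)+1}v\in K$ by $\mathfrak{sl}_2$-theory, and the other defining relations already hold in $I$. The map $F(\lambda)\to M(\lambda)$ exists because $U(\mathfrak k)w$ is a finite-dimensional highest weight module. In Step 5, use the grading element in place of the identity matrix. ∎

The link with quantum affine algebras, which is the subject of Conjecture 2 of [CK], is supplied by theorems of Naoi [N1, N2]. We do not reprove those theorems, and Section 2 does not use them.

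In types $B_n$ and $C_n$, [N1, Theorem 1.2] states that the graded limit of the minimal affinization of any dominant integral $\lambda$ is $M(\lambda)$. Here $r=2$, and the roots of $\mathfrak g_2$ are those in which some simple root has coefficient $2$. In type $B$ this is the grading of §1.1. In type $C$ it gives $\varepsilon_1,\dots,\varepsilon_{n-1}$ degree one and $\varepsilon_n$ degree zero, so that $\mathfrak k=\mathfrak{gl}_{n-1}\oplus\mathfrak{sl}_2$ and $\mathfrak g_2=S^2\mathbb C^{n-1}$.

Put $\lambda^\circ=(\lfloor\lambda_1\rfloor,\dots,\lfloor\lambda_n\rfloor)$ in type $B$ and $\lambda^\circ=(\lambda_1,\dots,\lambda_{n-1},0)$ in type $C$. Naoi's theorem, Proposition 3 and (2) then decompose every minimal affinization in these two types. The simple $U_q(\mathfrak g)$-module of dominant highest weight $\mu$ occurs with multiplicity
$$\sum_{\nu\in Y}c^{\lambda^\circ}_{\mu^\circ\nu}$$
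if $\lambda-\lambda^\circ=\mu-\mu^\circ$, and does not occur otherwise.
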